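\documentclass[nofootinbib,twocolumn,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\fp}{\mathrm{f.p.}}

\begin{document}
\title{Comment on the virtual partner of the $\sigma$ bound state:\\
an inequality valid for any number of inelastic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao {\it et al.}, Phys.\ Rev.\ D {\bf 105}, 094002 (2022), called I below,
found a virtual state at 709~MeV next to the $\sigma$ bound state for
$m_\pi=391$~MeV. Van Beveren and Rupp questioned this pole because the
$K\bar K$ channel had been left out, and a later numerical solution of the
Roy equations, with modeled high-energy input, did not reproduce it. We prove
from analyticity, crossing symmetry, and positivity a closed-form lower bound
on the subthreshold isoscalar $S$ wave, which excludes virtual states without
a model of the inelastic channels. Every partial wave above the $K\bar K$
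threshold enters with the sign that opposes a virtual state, except for a
small, explicit $D$-wave term. The entire inelastic isoscalar $S$ wave
contributes between 0 and 0.07 at 709~MeV. With lattice parameters for the
$\sigma$ and $\rho$, the bound rules out the pole of I for both of the
isotensor data sets considered. For the set fitted near threshold, it rules
out virtual states all the way down to the left-hand cut.
\end{abstract}

\maketitle

The subject of this note is a disagreement between Ref.~\cite{Gao}, to be
called I, and the Comment by van Beveren and Rupp \cite{BR}, to be called II.
Both deal with the $IJ=00$ $\pi\pi$ phase shifts computed by the Hadron
Spectrum Collaboration (HSC) for $m_\pi=391$~MeV \cite{HSC17}. According to I,
these phases call for a virtual-state (VS) pole at 709~MeV in addition to the
$\sigma$ bound-state (BS) pole. According to II, no such pole can be
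established without the $K\bar K$ channel and the $f_0(980)$, and a
multichannel quark-meson model produces no nearby VS. The Reply \cite{Reply}
countered that this model lacks crossing symmetry, which is also true of the
later model study in Ref.~\cite{Rupp}.

The strongest result so far is due to Cao {\it et al.} \cite{Cao}, to be called
III. They pointed out that I omits the left-hand cut from $\sigma$ exchange,
solved the Roy equations numerically, and found a pair of complex subthreshold
poles in place of the VS (see also Ref.~\cite{Lyu}). Their solution needs
matching conditions at the $K\bar K$ threshold, lattice amplitudes
extrapolated up to 1.8~GeV, and a Regge model with an estimated Pomeron
residue. The dispersive and bootstrap studies of the quark-mass dependence in
Refs.~\cite{Rodas,Colangelo,Evans} are numerical as well.

Our aim is an inequality that holds for {\em every}\/ crossing-symmetric
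amplitude, whatever its inelastic channels. It involves no matching point, no
Regge model, and no solution of integral equations. Its two subtraction
constants come from the isotensor channel, to which neither $K\bar K$ nor
$s\bar s$ couples. We first state and prove it, and then apply it to the pole
of I.

Let us set $m_\pi=1$, so that $s+t+u=4$ and $s=4(1+k^2)$, and write the isospin
amplitudes as $T^I=\sum_\ell(2\ell+1)t^I_\ell P_\ell$. Below threshold the
isoscalar $S$-wave $S$-matrix element is
\begin{equation}
S^0_0(s)=1-\frac{t^0_0(s)}{w(s)},\qquad w(s)=\frac12\sqrt{\frac{s}{4-s}} .
\end{equation}
On the adjacent second sheet it becomes $1/S^0_0$, however many closed channels
there are. A VS is therefore a real solution of $t^0_0=w$. We make three
standard assumptions \cite{Roy,ACGL,Cao}.

(a) The amplitude has isospin and crossing symmetry. Its only physical-sheet
poles come from a scalar isoscalar BS, $t^0_0\simeq g^2/(s_B-s)$, with
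$g^2>0$ and $2<s_B<4$.

(b) After removal of the pole terms, it obeys twice-subtracted fixed-$t$
dispersion relations for $0\le t<4$. With $n=s'-4$, the absorptive parts are
\begin{equation}
A^I(s',t)=\sum_\ell(2\ell+1)\,\im t^I_\ell(s')\,
P_\ell\Big(1+\frac{2t}{n}\Big),
\end{equation}
and $\im t^I_\ell\ge0$.

(c) The threshold behavior is normal. The $\ell\ge2$ part of $A^I(s',t)$ is
$O(n^{5/2})$ at fixed $t$, and the isotensor $S$ wave is
\begin{equation}
t^2_0=a+ia^2k+bk^2+O(k^3).
\label{thr}
\end{equation}

For $\xi=(4-s)/s'$ we define
\begin{align}
R&=\frac{1}{4-s}\ln\frac{s'}{n+s}-\frac1{s'}-\frac{4-s}{2s'^2}
  =\frac1{s'}\sum_{j\ge2}\frac{\xi^j}{j+1},\nonumber\\
K_0&=\frac{s^2}{s'^2(s'-s)}+\frac23R,\nonumber\\
K_1&=\frac2n\Big[\frac{8s-4-s^2}{s'^2}+(n+2s)R\Big],\label{K}\\
K_2&=\frac{2(s+2)}{n^2}-\frac{10}{ns'}+\frac{6-2s}{s'^2}+\frac{10}3R .
\nonumber
\end{align}
Our main result is that, {\em under assumptions (a)--(c) and for all
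$4-s_B<s<4$ with $s\ne s_B$,}
\begin{align}
t^0_0(s)&\ge\frac52\,a-\frac{s+2}{2}\,b+g^2K_0(s,s_B)-\epsilon\nonumber\\
&\quad+\int_4^\infty\!\frac{ds'}{\pi}
\big[K_0\,\im t^0_0+3K_1\,\im t^1_1\big]\nonumber\\
&\quad+\fp\!\int_4^\infty\!\frac{ds'}{\pi}\,K_2\,\im t^2_0 ,
\label{main}
\end{align}
{\em where}
\begin{equation}
\epsilon=\frac{60}{\pi}\int_4^{16}\!ds'\,\frac{n+12}{n^3s'^2}\,\im t^0_2(s').
\label{eps}
\end{equation}
{\em The kernels $K_0$ and $K_2$ are positive for all $s'>4$, and $K_1$ is
positive for $s'\ge7$.} The finite part (f.p.) is defined by subtracting
$(s+2)a^2n^{-3/2}$ from $K_2\,\im t^2_0$.

The $K\bar K$ threshold on these lattices lies at $s_K=7.89$ \cite{HSC18}. All
$S$- and $P$-wave contributions above it may thus be discarded from
Eq.~(\ref{main}). Of the infinitely many higher waves, only the isoscalar $D$
wave below $4m_\pi$ appears at all. The proof will also show that
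Eq.~(\ref{main}) is an equality if the absorptive parts with $\ell\ge2$ vanish.

We begin the proof with the kernels. The first term of the series for $R$
gives
\begin{align}
s'^3K_0&\ge s^2+\tfrac29(4-s)^2\ge\tfrac{32}{11},\label{K0}\\
ns'^2K_1&\ge24-\tfrac43(4-s)^2\Big(1+\frac{2-s}{s'}\Big),\label{K1}\\
n^2s'^2K_2&\ge32(s+2)+(16s-8)n+\frac{10(4-s)^2n^2}{9s'}\nonumber\\
&\ge46+36s+\tfrac{16}3n ,\label{K2}
\end{align}
where the last step uses $n^2/s'\ge3n/4-1$. Furthermore,
\begin{equation}
\frac n2K_1=\frac{12}{s'^2}-\sum_{j\ge2}\xi^j
\Big[\frac2j-\frac{1+4/s'}{j+1}\Big].
\end{equation}
Each bracket is positive, so $K_1$ increases with $s$. At $s=0$, Jensen's
inequality applied to $s'R=\xi^2\int_0^1dy\,y^2/(1-\xi y)$ gives
$R\ge16/[3s'^2(n+1)]$, whence $K_1\ge0$ for $n\ge3$. This establishes the signs.

Next we derive an exact sum rule, using a variant of the familiar splitting of
Roy's representation into low and high waves \cite{ATW,ACGL}. Recall that
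\begin{align}
T^{1,2}&=F(t,s,u)\mp F(u,t,s),\nonumber\\
T^0&=3F(s,t,u)+T^2,
\end{align}
with $F$ symmetric in its last two arguments. Let $\hat T$ be the
crossing-symmetric amplitude generated by
\begin{align}
\hat F=\alpha&+\beta s+\int\!\frac{ds'}{\pi}\Big\{\frac{A^0-A^2}{3}D_s
+\frac{A^2}{2}(D_t+D_u)\nonumber\\
&+\frac{A^1}{2ns'}\Big[\frac{(s-u)t}{s'-t}+\frac{(s-t)u}{s'-u}\Big]\Big\},
\label{Fhat}
\end{align}
where $D_x=x^2/[s'^2(s'-x)]$. Here the $A^I$ are the full {\em forward}\/
absorptive parts, with $\pi g^2\delta(s'-s_B)$ added to $A^0$. We choose
$\alpha$ and $\beta$ so that $\hat T$ has the same $S$-wave scattering lengths
as $T$. The absorptive part of $\hat T^I$ is $A^I(s',0)$ for $I=0,2$ and
$zA^1(s',0)$ for $I=1$, where $z=1+2t/n$.

The difference $\Delta=T-\hat T$ has no poles, and its absorptive part is
$t(n+t)Q^I(s',t)$, with
\begin{align}
Q^I(s',t)&=\sum_{\ell\ge2}(2\ell+1)\,\im t^I_\ell(s')\,q_\ell(t),\nonumber\\
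t(n+t)\,q_\ell(t)&=\begin{cases}P_\ell(z)-1,&\ell\text{ even},\\
P_\ell(z)-z,&\ell\text{ odd}.\end{cases}
\end{align}
Since $z^2-1=4t(n+t)/n^2$, the identity
\begin{equation}
P_{j+1}-P_{j-1}=\frac{2j+1}{j(j+1)}\,(z^2-1)P_j'
\end{equation}
shows that $q_\ell$ is a polynomial in $t$ with nonnegative coefficients.

At $t=0$ the absorptive part of $\Delta$ vanishes, so $\Delta$ is linear in $s$
there. It is zero at $s=4$ by construction and at $s=0$ by crossing. Hence it
vanishes on the line $t=0$ and, again by crossing, on the lines $s=0$ and
$u=0$. Subtracting its dispersion relation at $s=0$ and $u=0$, we get
$\Delta=-stu\,H$, with
\begin{equation}
H(s,t)=\int_4^\infty\!\frac{ds'}{\pi s'}
\Big[\frac{Q(s',t)}{s'-s}+\frac{C_{su}Q(s',t)}{s'-u}\Big].
\label{Ht}
\end{equation}
The $I=0$ and $I=1$ rows of the crossing matrix $C_{su}$ are
$(\frac13,-1,\frac53)$ and $(-\frac13,\frac12,\frac56)$. Crossing
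$s\leftrightarrow t$ gives a second representation,
\begin{equation}
H^0(s,t)=\int_4^\infty\!\frac{ds'}{\pi s'}\,V(s',s)
\Big[\frac1{s'-t}+\frac1{s'-u}\Big],
\label{Hs}
\end{equation}
where $V=\sum_Ic_IQ^I$ and $(c_0,c_1,c_2)=(\frac13,1,\frac53)$.

Now consider the combination $t^0_0(s)-\frac52a+\frac12(s+2)b$, which vanishes
for $F=\alpha+\beta s$. Up to terms of this form, the coefficient of $A^I$ in
Eq.~(\ref{Fhat}) contributes to $(t^0_0,t^2_0)$ the amounts
\begin{align}
I=0:&\quad\big((s'-s)^{-1}+\tfrac23L,\ \tfrac23L\big),\nonumber\\
I=1:&\quad(2,-1)\,[(n+2s)L-1]/n,\\
I=2:&\quad\big(\tfrac{10}3L,\ (s'-s)^{-1}+\tfrac13L\big).\nonumber
\end{align}
Here $L=R+1/s'+(4-s)/(2s'^2)$ is the angular average of $1/(s'-t)$. Forming the
combination, with $b/4$ the $s$-derivative at threshold, yields the kernels
(\ref{K}). The leading term $a^2\sqrt n/2$ of $A^2$, integrated over all $n$,
produces exactly the cusp $ia^2k$ of Eq.~(\ref{thr}). It must therefore be left
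out of $b$, which is the finite-part prescription of the usual effective-range
sum rules \cite{Wanders,ACGL}.

The remainder $\Delta$ is $O(k^4)$ at threshold and affects neither $a$ nor
$b$. Its isoscalar $S$ wave follows by averaging $-stu\,H^0$ over
$0<t<4-s$ with Eq.~(\ref{Hs}). Altogether,
\begin{align}
t^0_0(s)&=\frac52\,a-\frac{s+2}2\,b+g^2K_0(s,s_B)\label{sum}\\
&\quad+\fp\!\int_4^\infty\!\frac{ds'}\pi
\Big[\sum_IK_IA^I(s',0)-\frac{\mu V(s',s)}{s'^2}\Big],\nonumber
\end{align}
with $\mu=s(4-s)^2e(\xi)$ and
\begin{equation}
e(\xi)=\int_0^1\!dy\,\frac{2y(1-y)}{1-\xi y}
=\sum_{j\ge0}\frac{2\xi^j}{(j+2)(j+3)} .
\end{equation}

The obstacle to a lower bound is the last term of Eq.~(\ref{sum}), which is
negative and grows without limit with $\ell$. We overcome it by adding a sum
rule that vanishes by crossing. This device is known from the old $\pi\pi$
inequalities \cite{Martin} and from the null constraints of effective field
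theory \cite{null}. The work lies in finding a sum rule that suffices for all
isospins, spins, and energies at once.

Equate the representations (\ref{Ht}) and (\ref{Hs}) of $H^0(s,0)$, and note
that $H^1=0$ for $t=u$. In both relations let $s\to4$, which is allowed by (c)
and by the monotonicity of $Q^I$ in $t$. With $Q^I$ taken at $t=0$, we find
\begin{align}
\int\!\frac{ds'}{s'^2}\Big[\Big(\frac43+\frac4n\Big)Q^0-Q^1+\frac53Q^2
-2V(s',4)\Big]&=0,\nonumber\\
\int\!\frac{ds'}{s'^2}\Big[-\frac13Q^0+\Big(\frac32+\frac4n\Big)Q^1
+\frac56Q^2\Big]&=0 .\nonumber
\end{align}
The first relation equates the Roy and Froissart--Gribov expressions for the
isoscalar $D$-wave scattering length, and the second is a known crossing sum
rule \cite{ACGL}. Adding twice the second to the first gives
\begin{equation}
\int_4^\infty\!\frac{ds'}{s'^2}\Big[V(s',4)-V(s',0)
-\frac2n\big(Q^0+2Q^1\big)\Big]=0 .
\label{null}
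\end{equation}

We add $12/\pi$ times Eq.~(\ref{null}) to Eq.~(\ref{sum}). A wave with
$\ell\ge2$ then contributes
$(2\ell+1)\int ds'\,G^I_\ell\,\im t^I_\ell/\pi$, where
\begin{align}
s'^2G^I_\ell=s'^2K_I&+12c_I\,[q_\ell(4)-q_\ell(0)]\nonumber\\
&-c_I\mu\,q_\ell(s)-24h_I\,q_\ell(0)/n
\end{align}
and $(h_0,h_1,h_2)=(1,2,0)$. It remains to bound $G^I_\ell$ from below.

We first estimate $\mu$. The coefficient of $\xi^j$ in $(3-2\xi)e(\xi)-1$ is
$(2j-6)/[(j+1)(j+2)(j+3)]$ for $j\ge1$. These coefficients change sign once,
from negative to positive, and they sum to zero because $e(1)=1$. So
$e\le1/(3-2\xi)$, and $\xi\le1-s/4$ gives
\begin{equation}
\mu\le M\equiv\frac{2s(4-s)^2}{2+s} .
\end{equation}
The maxima of $M$, $sM$, and $M^2/s$ on $[0,4]$ lie at $s=1$ and at the
positive roots of $3s^2+4s=16$ and $3s^2+14s=8$, respectively. They imply
\begin{equation}
M\le6,\qquad sM\le9,\qquad M\le7\sqrt s .
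\label{M}
\end{equation}

To estimate $q_\ell$, put $N=\ell(\ell+1)$ for even $\ell$ and
$N=\ell(\ell+1)-2$ for odd $\ell$, as well as $Y=N/n$ and
$d=q_\ell(4)/q_\ell(0)-1$. Expanding $P_\ell$ to second order about $z=1$ gives
$q_\ell(0)=Y/n$ and
\begin{equation}
d\ge\frac{N-6}n\ \ (\ell\text{ even}),\qquad
d\ge\frac{N-2}n\ \ (\ell\text{ odd}).
\end{equation}
By convexity, $q_\ell(s)\le q_\ell(0)(1+sd/4)$. Therefore
\begin{align}
s'^2G^I_\ell&\ge s'^2K_I+XY/n,\nonumber\\
X&=c_I\big[(12-sM/4)\,d-M\big]-24h_I/n .
\end{align}
There are five cases.

{\it $I=2$, $\ell=2$.} Here $XY/n=-10M/n^2$. By Eq.~(\ref{M}) we have $10M<46$
for $s\le0.4$, and $10M\le60<46+36s$ for $s\ge0.4$. So $G^2_2>0$ by
Eq.~(\ref{K2}).

{\it $I=2$, $\ell\ge4$.} Since $N\ge20$, we have $d\ge0.7\,Y$ and
$X\ge11Y-10$. Then $XY\ge-25/11>-16/3$, and Eq.~(\ref{K2}) gives
$G^2_\ell>0$.

{\it $I=1$, $\ell\ge3$.} Since $N\ge10$, we have $d\ge0.8\,Y$ and
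$1/s'<1/n\le Y/10$, so that $X\ge(4.8-sM/5)Y-M$. For $s\ge1$,
Eqs.~(\ref{K1}) and (\ref{M}) give
\begin{equation}
ns'^2G^1_\ell\ge12-7.2\,Y+3Y^2>0 .
\end{equation}
For $s\le1$ we use $sM\le6$ and $24-\frac43(4-s)^2\ge\frac83+\frac{28}3s$,
obtaining
\begin{align}
ns'^2G^1_\ell&\ge\big(\tfrac83-\tfrac{64}{15}Y+2Y^2\big)\nonumber\\
&\quad+\big(\tfrac{28}3s-7\sqrt s\,Y+\tfrac85Y^2\big)>0 ,
\end{align}
as both quadratics have negative discriminants.

{\it $I=0$, $\ell\ge4$.} Now $X\ge(3.25N-43.5)/n-2\ge Y-2$. If $n\le10$, then
$Y\ge2$ and $X\ge0$. If $n>10$, then $XY/n\ge-1/n>-1.4/s'$. In both cases
Eq.~(\ref{K0}) gives $G^0_\ell>0$.

{\it $I=0$, $\ell=2$.} Here $d=0$ and
\begin{equation}
s'^2G^0_2\ge\frac{32}{11s'}-\frac{12(n+12)}{n^3} .
\end{equation}
The right-hand side is positive for $n\ge12$. Keeping only its negative term
for $n<12$ produces $-\epsilon$. This completes the proof of Eq.~(\ref{main}).

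We can now go back to the disagreement between I and II. In Eq.~(\ref{sum}) the
function $K_0(s,s_B)$ tends to $+\infty$ at both ends of the interval
$4-s_B<s<s_B$, while all other terms stay finite. So the number of VSs in this
interval, counted with multiplicity, is even, as essentially observed in III
and in Ref.~\cite{Lyu}. That argument leaves room for a nearby VS accompanied
by a distant one, whereas Eq.~(\ref{main}) can exclude both.

The effect that concerned the authors of II can also be bounded. The product
$s'^3K_0$ decreases with $s'$, and unitarity gives $\im t^0_0\le\sqrt{s'/n}$.
Hence
\begin{equation}
0\le\int_{s_K}^\infty\!\frac{ds'}\pi K_0\,\im t^0_0
\le\frac{s_K^{3/2}\,K_0(s,s_K)}{2\pi\sqrt{s_K-4}} .
\label{KK}
\end{equation}
At 709~MeV, or $s=3.29$, the upper limit is 0.07, to be compared with
$w=1.08$. Omitting the inelastic $S$ wave at fixed low-energy input lowers
$t^0_0$, and so does favor a VS, but only slightly. The closed $K\bar K$ channel
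also shifts $s_B$, $g^2$, and the elastic phases, but these shifts are already
contained in the lattice input.

To evaluate Eq.~(\ref{main}) for $m_\pi=391$~MeV, we drop the whole isoscalar
$S$-wave continuum and the inelastic $P$ wave, and use the following four
inputs.

(i) For the $\sigma$, III gives $s_B=3.77$ and $g^2=1.59$. The HSC
effective-range fit in Ref.~\cite{HSC18}, based on levels obtained with
$s\bar s$, $K\bar K$, and $\eta\eta$ operators included, has $a^0_0=-2.53$ and
$r^0_0=-2.13$. Its pole has $s_B=3.64$ and $g^2=1.40$. As $K_0$ decreases with
$s_B$, the choice $s_B=3.77$, $g^2=1.39$ is less favorable than either.

(ii) The $\rho$ is only 12~MeV wide, with $m_\rho^2=4.77$ and
$g_\rho=5.80(10)$ \cite{rho}. We use the narrow-width form
$\im t^1_1=\pi Wn\,\delta(s'-m_\rho^2)$. To allow for this approximation, we
lower $W=g_\rho^2/(48\pi)=0.223(8)$ to $0.20$.

(iii) We assume $\im t^0_2\le k^8/25$. This permits a $D$-wave phase of
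$9^\circ$ at the $K\bar K$ threshold, and it follows from unitarity above
1.44~GeV. Equation~(\ref{eps}) then gives $\epsilon<0.035$.

(iv) Writing $k\cot\delta^2_0=1/a+rk^2/2$, we have $b=a/2-a^2r/2-a^3$. On HSC
gauge ensembles, the NPLQCD Collaboration \cite{NPLQCD} obtains $a=-0.230(19)$
and $ar=-2.95(47)$ from a fit over $k^2<0.5$, so that $b=-0.44(6)$. The HSC fit
over the whole elastic region \cite{I2} has $a=-0.307$ and $r=-0.26$, so that
$b=-0.11$. Both fits satisfy $\im t^2_0\ge a^2k$ for $k\le1$. We insert this
bound, and drop $R$ and the region $k>1$. The last integral in
Eq.~(\ref{main}) is then at least
\begin{align}
\frac{a^2}\pi\,\fp\!\int_0^1\!dk&\Big[\frac{s+2}{k^2}-\frac5{1+k^2}
+\frac{(3-s)k^2}{(1+k^2)^2}\Big]\nonumber\\
&\ge-a^2(1.76+0.37s).
\label{S2}
\end{align}

Below the BS we thus have $t^0_0\ge B_++B_-$, where
\begin{align}
B_+&=\frac52\,a-\frac{s+2}2\,b-a^2(1.76+0.37s)-0.035\nonumber\\
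&\quad+\frac{g^2s^2}{s_B^2(s_B-s)}+3W(m_\rho^2-4)K_1(s,m_\rho^2),\nonumber\\
B_-&=\tfrac23\,g^2R(s,s_B).
\label{B}
\end{align}
For both isotensor fits $B_+$ increases with $s$, as does $w$, while $B_-$
decreases.

\begin{table}[tb]
\caption{The two parts of the lower bound (\ref{B}) for $a=-0.230$ and
$b=-0.444$, and the value $w$ that $t^0_0$ must take at a VS.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccrcc}
$s$ & $\sqrt s$ (MeV) & $B_+$ & $B_-$ & $w$\\ \hline
0.23 & 188 & $-0.15$ & $\infty$ & 0.12\\
0.40 & 247 & $-0.03$ & 0.43 & 0.17\\
0.60 & 303 & 0.09 & 0.28 & 0.21\\
0.80 & 350 & 0.21 & 0.20 & 0.25\\
1.10 & 410 & 0.37 & 0.13 & 0.31\\
1.50 & 479 & 0.59 & 0.08 & 0.39\\
2.00 & 553 & 0.89 & 0.04 & 0.50\\
3.00 & 677 & 2.10 & 0.01 & 0.87\\
3.29 & 709 & 3.23 & 0.00 & 1.08\\
3.77 & 759 & $\infty$ & 0.00 & 2.02
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists these elementary functions for the NPLQCD parameters.
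Consecutive rows satisfy $B_+(s_i)+B_-(s_{i+1})>w(s_{i+1})$. By monotonicity,
$t^0_0>w$ everywhere between the left-hand cut and the BS, so this interval
contains no VS. Nor does it contain a real Adler zero, in line with the complex
zeros found in III.

With the HSC isotensor parameters we get $B_+(3)=0.96>w(3)$. For $s\ge3$ the
ratio of the pole term in $B_+$ to $w$ exceeds one and increases, so $B_+-w$
increases too. Thus there is no VS between 677~MeV and the BS. At the position
reported in I, a VS needs $t^0_0=1.08$, whereas
\begin{equation}
t^0_0(3.29)>\begin{cases}3.2&\text{(NPLQCD)},\\ 2.0&\text{(HSC)}.\end{cases}
\label{709}
\end{equation}

A VS cannot lie between the BS and threshold either. For $3\le s_B<s<4$ we
subtract Eq.~(\ref{sum}) from its value at $s=4$, where $\mu=0$. The $V$ term
now enters with a positive sign. So does the $K_1$ term, and so do
\begin{align}
K_0\big|_s^4&=(4-s)\Big[\frac1{n(s'-s)}-\frac1{s'^2}\Big]-\frac23R,\nonumber\\
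K_2\big|_s^4&=2(4-s)\Big[\frac1{n^2}-\frac1{s'^2}\Big]-\frac{10}3R,
\end{align}
because $R\le(4-s)^2/[3s'^2(n+s)]$. The first difference is also positive at
$s'=s_B$, where $0<n(s'-s)<1$. Estimating the finite part as in
Eq.~(\ref{S2}), we find
\begin{equation}
t^0_0(s)\le a^0_0+(4-s)\big(\tfrac12b+0.4\,a^2\big).
\end{equation}
Since $a^0_0<0$, the right-hand side is negative for both fits, and $t^0_0=w$
is impossible.

It may be objected that the two isotensor fits give very different slopes $b$.
The NPLQCD value is the more appropriate one, because the HSC fit extends well
beyond the radius of convergence $|k^2|\approx1$ of the threshold expansion.
The pole of I is excluded by a wide margin in either case. The exclusion of
{\em distant}\/ VSs, however, rests on the NPLQCD value. Its smallest margin is
0.15, near $s=0.7$, which is about twice the uncertainty due to $a$ and $b$.
It would be lost for $b\gtrsim-0.33$, unless some of the discarded positive
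terms were restored.

More generally, Eqs.~(\ref{main}) and (\ref{KK}) are proved, while the
numerical exclusions are conditional on inputs (i)--(iv). In particular, they
use the $\sigma$ pole of Ref.~\cite{HSC18} and III, not the much shallower one
at 781~MeV fitted in I. The inequality also says nothing about the complex
poles of III.

In summary, the conclusion of II that the lattice $\sigma$ has no nearby
virtual partner can be reached with exact crossing symmetry and without any
coupled-channel model. The additional claim in II, that the $K\bar K$ channel
must be treated explicitly, turns out to be too strong for this purpose, since
its sign is fixed and its size is bounded. The most useful further lattice
input would be a more precise isotensor slope $b$. Because Eq.~(\ref{main}) is
not tied to one pion mass, it could also be applied at $m_\pi\approx330$~MeV,
where the $\sigma$ is barely bound \cite{HSC23}. This would constrain the mass
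at which the last two VSs leave the real axis.

\end{document}
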